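\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\,\|\,}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\tl}{\operatorname{tl}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\an}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A Temperley--Lieb comultiplication rule]
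{A Temperley--Lieb comultiplication rule\\ for the double Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molev's dual Littlewood--Richardson polynomials describe the comultiplication of the double Schur functions. We split each of them into summands labelled by noncrossing matchings and give a positive rule for every summand. The resulting comultiplication rule is manifestly cocommutative, and each of its terms is a product of distinct positive roots. It gives positive formulas for differences of dual Littlewood--Richardson polynomials, and it accounts for every linear inequality of Pl\"ucker type which these polynomials satisfy universally. The same rule computes the equivariant quantum product on Grassmannians in all degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $a=(a_i)$, $i\in\mathbb Z$, be a sequence of variables, and let $\Lambda(x\vt a)$ be the polynomial algebra over $\mathbb Q[a]$ in the power sums $\sum_{i\geqslant1}(x_i^k-a_i^k)$. Declaring the power sums primitive gives a comultiplication $\Delta$. In the basis of double Schur functions it takes the form
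\[
\Delta\big(s_\nu(x\vt a)\big)=\sum_{\la,\mu}\wh c^{\,\nu}_{\la\mu}(a)\,
s_\la(x\vt a)\otimes s_\mu(x\vt a).
\]
The coefficients are the \emph{dual Littlewood--Richardson polynomials} of Molev~\cite{m}. He showed that they are the structure constants of the dual Schur functions $\wh s_\la(y\vt a)$, and calculated them in two ways \cite[Corollary~4.4 and Theorem~4.6]{m}. Both formulas involve cancellations, and he asked for a better presentation and for the positivity properties of these polynomials.

Arrange the variables in the order
\[
a_0,\ a_{-1},\ a_{-2},\ \dots\ \dots,\ a_3,\ a_2,\ a_1,
\]
and call the difference of an earlier and a later variable a \emph{positive root}. We call a polynomial \emph{positive} if it is a polynomial in the positive roots with nonnegative coefficients. Knutson and Lederer~\cite{kl} gave a positive rule for a one-parameter specialization of $\wh c^{\,\nu}_{\la\mu}(a)$. Lam, Lee and Shimozono~\cite{lls} realized the $\wh c^{\,\nu}_{\la\mu}(a)$ as double Edelman--Greene coefficients and proved that all such coefficients are positive. Anderson~\cite{a1,a2} showed that a root $a_i-a_j$ is needed at most twice in each term if $i\leqslant0<j$, and at most once otherwise. Formulas exhibiting this property were found by Gregory, Hamaker and Yu~\cite{ghy} in the vexillary case, and by Chou and Yu~\cite{cy} in general.

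These results treat the polynomials $\wh c^{\,\nu}_{\la\mu}(a)$ one at a time. We show that they are assembled from smaller positive polynomials, each shared by many pairs $(\la,\mu)$, and we calculate those. Our main result, Theorem~\ref{thm:main}, has the form
\begin{equation}\label{intro}
\Delta\big(s_\nu(x\vt a)\big)=\sum_\pi \wh c^{\,\nu}_\pi(a)
\sum_{(\la,\mu)\sim\pi}s_\la(x\vt a)\otimes s_\mu(x\vt a).
\end{equation}
Here $\pi$ is a noncrossing link pattern, and the inner sum is over the ways to share the two ends of each arc between $\la$ and $\mu$. The polynomial $\wh c^{\,\nu}_\pi(a)$ is a sum over explicit sequences of diagrams, and each sequence contributes a product of \emph{distinct} positive roots. Thus the pairs $(\la,\mu)$ and $(\mu,\la)$ are served by the same combinatorial objects.

Formula \eqref{intro} also compares different coefficients. For instance, if $\la\vee\mu$ and $\la\wedge\mu$ are the union and intersection of the Young diagrams, it gives a positive formula for
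\[
\wh c^{\,\nu}_{\la\vee\mu,\,\la\wedge\mu}(a)-\wh c^{\,\nu}_{\la\mu}(a).
\]
The decomposition is optimal in this respect: by Theorem~\ref{thm:ineq}, every universally valid linear inequality among the coefficients obtained by redistributing the numbers $\la_i-i$ and $\mu_i-i$ follows from it term by term. Inequalities which change these numbers can hold at $a=0$ and fail for general $a$; see Example~\ref{ex:ok}.

At $a=0$ the splitting by link patterns is the expansion in the Temperley--Lieb immanants of Rhoades and Skandera~\cite{rs1}; see Lam~\cite{lam} for the Grassmannian form. Their Schur positivity was derived in \cite{rs2} from a theorem of Haiman~\cite{h} and applied to join--meet inequalities by Lam, Postnikov and Pylyavskyy~\cite{lpp}. A combinatorial rule at $a=0$ is due to Nguyen and Pylyavskyy~\cite{np}. Recently Guo, Kang, Liu and Xiong~\cite{gklx} identified the Temperley--Lieb basis with a basis of Mirkovi\'c--Vilonen cycles and deduced a join--meet inequality for stable Grothendieck polynomials.

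Our proof uses determinants and divided differences, but it is guided by several earlier ideas. The diagrams extend the link patterns which label Borel orbits of square-zero matrices \cite{br,mel}; divided difference recursions for the classes of such orbits appear in \cite{rw}. The recursion on diagrams is modelled on the transition formula of Lascoux and Sch\"utzenberger~\cite{ls} and on Vakil's degenerations~\cite{v}. In the last step we recognize $\wh c^{\,\nu}_{\la\mu}(a)$ as an equivariant Gromov--Witten invariant of a Grassmannian. This step is an elementary counterpart of Peterson's isomorphism \cite{lsh}, see also \cite{cmm}, and uses the periodic specialization of \cite{bmt}. We thereby obtain a Temperley--Lieb rule for all these invariants as well (Corollary~\ref{cor:q}). A positive rule for them without this refinement is due to Buch~\cite{b}.

\section{Arrow diagrams and the comultiplication rule}

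\subsection{Definitions and preliminaries}

Fix positive integers $k,m$ and put $n=k+m$. Let $\Pc$ be the set of partitions with at most $k$ rows and $m$ columns. We need three facts from \cite{m}. First, by \cite[Theorem~4.3]{m},
\begin{equation}\label{prod}
\wh s_\la(y\vt a)\,\wh s_\mu(y\vt a)=\sum_\nu \wh c^{\,\nu}_{\la\mu}(a)\,\wh s_\nu(y\vt a),
\end{equation}
where $\wh s_\nu(y\vt a)$ is a power series in $y$ with lowest component $s_\nu(y)$. Second, define $\psi_c(z)$, $c\in\mathbb Z$, by $\psi_1=1$ and $\psi_{c+1}=(z-a_c)\psi_c$. For $y=(\xi_1^{-1},\dots,\xi_k^{-1})$ the definition in \cite[Section~3.1]{m} reads
\begin{equation}\label{alt}
\wh s_\la(y\vt a)=\frac{\det[\psi_{j-\la_j}(\xi_i)]_{i,j=1}^k}{\prod_{i<j}(\xi_j-\xi_i)}
\end{equation}
if $\la$ has at most $k$ rows, and the value is zero otherwise. Third, by \cite[Corollary~4.4]{m}, for $\nu\in\Pc$ the polynomial $\wh c^{\,\nu}_{\la\mu}(a)$ vanishes unless $\la,\mu\subseteq\nu$, and it depends only on the variables
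\begin{equation}\label{ta}
(t_1,\dots,t_n)=(a_0,a_{-1},\dots,a_{1-m},\,a_k,a_{k-1},\dots,a_1).
\end{equation}
The differences $t_i-t_j$ with $i<j$ are positive roots.

We call the elements of $[n]=\{1,\dots,n\}$ \emph{sites}. For $\la\in\Pc$ let $I(\la)\subseteq[n]$ consist of the residues modulo $n$ of the numbers $\la_i-i+1$, $i=1,\dots,k$. This identifies $\Pc$ with the $k$-subsets of $[n]$. The number of diagonal boxes of $\la$ is $d(\la)=|I(\la)\cap[m]|$.

A \emph{link pattern} $\pi=(C,M)$ consists of a set of sites $C$ and a set $M$ of disjoint pairs of the other sites, called \emph{arcs}. We require that $|C|+|M|=k$ and that no two arcs cross. For $k$-subsets $I,J$ we write $(I,J)\sim\pi$, and call them \emph{compatible} with $\pi$, if $I\cap J=C$ and $M$ matches $I\setminus J$ with $J\setminus I$. We write $(\la,\mu)\sim\pi$ if $(I(\la),I(\mu))\sim\pi$. In this case $d(\la)+d(\mu)$ depends only on $\pi$, and we denote it by $d(\pi)$.

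\subsection{Arrow diagrams}

An \emph{arrow diagram} $\rho$, or simply a \emph{diagram}, is a word $w=w_1\dots w_n$ in the letters $0,1,2$ with sum $2k$, together with a set of arrows $i\to j$. The tail of an arrow carries the letter $2$, its head carries $0$, and no two arrows share a site. Arrows may point in either direction. A letter $0$ or $2$ lying on no arrow is \emph{free}.

For an arrow $i\to j$ put $\hd(i)=j$ and $\tl(j)=i$. Put $\hd(i)=-\infty$ for a free $2$ and $\tl(j)=+\infty$ for a free $0$. The set of \emph{cells} and the \emph{length} of $\rho$ are
\begin{gather*}
D(\rho)=\{(i,j)\mid w_i=2,\ w_j=0,\ \hd(i)<j,\ \tl(j)>i\},\\
\ell(\rho)=\inv(w)+n_2n_0-|D(\rho)|,
\end{gather*}
where $n_c$ is the number of letters $c$, and $\inv(w)$ is the number of pairs $p<p'$ with $w_p<w_{p'}$. The cell $(i,j)$ is said to lie in row $i$ and column $j$.

A diagram is \emph{admissible} if $i<j$ for all its cells, and \emph{terminal} if it has no cells. Each word $w$ carries exactly one terminal diagram, denoted $[w]$. Indeed, the first $2$ must be joined to the last $0$, the second $2$ to the last but one $0$, and so on as long as possible.

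We divide the sites into five \emph{types}, ordered by
\[
\text{free }0\ <\ \text{head}\ <\ 1\ <\ \text{tail}\ <\ \text{free }2.
\]
Arrows $i\to j$ and $i'\to j'$ are \emph{opposed} if $(i-i')(j-j')<0$. A pair $p<p'$ is an \emph{inversion} of $\rho$ if $p$ has smaller type than $p'$, or if $p,p'$ are the two tails or the two heads of opposed arrows.

The group $\Sym_n$ acts on diagrams by permuting the sites together with their letters and arrows. Every orbit contains a unique \emph{minimal} diagram $\rho_0$, in which the types weakly decrease and no arrows are opposed. For $\rho$ in this orbit, let $v_\rho$ be the permutation with $v_\rho\rho_0=\rho$ which is increasing on the sites of each type except possibly the tails.

\begin{lem}\label{lem:len}
\textup{(i)} If $\rho$ has $r$ arrows, then $\ell(\rho)-\binom{r+1}2$ is the number of pairs of sites with increasing types plus the number of pairs of opposed arrows.

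\textup{(ii)} If $v\rho_0=\rho$, then $\ell(v)\geqslant\ell(\rho)-\ell(\rho_0)$, with equality for $v=v_\rho$. The transpositions $(p\,p')$ with $\ell((p\,p')v_\rho)<\ell(v_\rho)$ are the inversions of $\rho$ other than pairs of heads.

\textup{(iii)} Transposing any inversion of $\rho$ decreases its length.
\end{lem}

\begin{proof}
The number $n_2n_0-|D(\rho)|$ counts the pairs $(i,j)$ with $\hd(i)\geqslant j$ or $\tl(j)\leqslant i$. Those with $j$ free correspond to a free $0$ preceding a head, and those with $i$ free to a tail preceding a free $2$. Of the remaining pairs, each arrow gives one, and each pair of arrows gives one more, or two more if they are opposed. This proves (i).

Any $v$ as in (ii) inverts every pair with increasing types, and inverts the tails or the heads of every opposed pair. The permutation $v_\rho$ always inverts the tails, and inverts nothing else. This gives (ii), and hence (iii) except for pairs of heads. For those, interchange tails and heads in the definition of $v_\rho$.
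\end{proof}

To a link pattern $\pi=(C,M)$ we attach a diagram $\rho(\pi)$. Write $2$ at the sites of $C$ and at the left ends of the arcs, write $0$ elsewhere, and direct all arcs to the right. On the sites which lie on no arc, read $0$ as an opening bracket and $2$ as a closing bracket, and draw an arrow from each matched $2$ back to its partner. The construction also makes sense if arcs are allowed to cross.

\begin{lem}\label{lem:init}
Even if the arcs may cross, $\rho(\pi)$ is admissible, and its length is
\[
2\sum_{p\in C}p+\sum_{\{b,c\}\in M}(b+c)-k(k+1)-\#\{\text{crossing pairs of arcs}\}.
\]
\end{lem}

\begin{proof}
If $(i,j)$ is a cell with $j<i$, then neither site is on an arc, and the bracket $j$ is still open when $i$ is read. Then $\hd(i)\geqslant j$, a contradiction. So the pairs with $j<i$ contribute $\inv(w)$ to $n_2n_0-|D|$, and $\inv(w)=\sum_{w_p=2}p-k(k+1)/2$.

The pairs $i<j$ with $w_i=2$, $w_j=0$ which are not cells are those lying inside an arc and sharing an end with it. An arc $b<c$ accounts for $c-b$ of them. A pair is counted twice exactly when it consists of the two middle ends of crossing arcs.
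\end{proof}

\subsection{Transitions}

Order the pairs of sites so that $(i,j)$ comes before $(i',j')$ if $j<j'$, or if $j=j'$ and $i>i'$. The first cell of a nonterminal diagram is its \emph{pivot}.

\begin{defin}\label{def:tr}
Let $\rho$ be admissible with pivot $(i,j)$. Form $\rho^+$ by erasing the arrows at $i$ and $j$, if any, and drawing $i\to j$. If two arrows $i\to\be$ and $\al\to j$ were erased, draw $\al\to\be$ as well. There is a \emph{transition} of weight $t_i-t_j$ from $\rho$ to $\rho^+$. There is also a transition of weight $1$ from $\rho$ to every diagram \emph{of length $\ell(\rho)$} obtained from $\rho^+$ by one of the following moves:
\begin{enumerate}
\item[(a)] erase $i\to j$ and write $1$ at both $i$ and $j$;
\item[(b)] transpose $i$ with a site $p<i$ which carries $0$ or $1$, or is a tail with $\hd(p)>j$;
\item[(c)] transpose $j$ with a site $p>j$ which carries $1$ or $2$.
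\end{enumerate}
\end{defin}

An \emph{inner pair} of $\rho^+$ is a pair $(\al,\be)$ with $\al>i$ and $\be<j$ of one of four kinds: an arrow $\al\to\be$; $(\al,-\infty)$ for a free $2$ at $\al$; $(+\infty,\be)$ for a free $0$ at $\be$; or $(+\infty,-\infty)$. Let $\rho^+_{\al\be}$ be obtained from $\rho^+$ by replacing $i\to j$ and $\al\to\be$ with $i\to\be$ and $\al\to j$, where arrows with an infinite end are omitted. The diagram $\rho$ is of this form.

\begin{lem}\label{lem:tr}
\textup{(i)} We have $D(\rho^+)=D(\rho)\setminus\{(i,j)\}$, and $\rho$ is the only diagram $\rho^+_{\al\be}$ of length $\ell(\rho^+)-1$.

\textup{(ii)} Every transition from $\rho$ leads to an admissible diagram, all of whose cells come after $(i,j)$.
\end{lem}

\begin{proof}
(i) Passing from $\rho^+$ to $\rho^+_{\al\be}$ creates the cell $(i,j)$. The only other changes are these:
\begin{itemize}
\item a letter $2$ at $p$ with $i<p<\al$ gains the cell $(p,j)$ if $\hd(p)<j$, and loses $(p,\be)$ if $\hd(p)<\be$;
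\item a letter $0$ at $p$ with $\be<p<j$ gains the cell $(i,p)$ if $\tl(p)>i$, and loses $(\al,p)$ if $\tl(p)>\al$.
\end{itemize}
Every loss is accompanied by a gain. Let $\rho=\rho^+_{\al\be}$. A gained cell would come before the pivot, so for this pair there are no gains and no losses. It follows that any other inner pair $(\al',\be')$ satisfies $\al'\geqslant\al$ and $\be'\leqslant\be$. In passing to $\rho^+_{\al'\be'}$, there is then a gain without a loss at $p=\al$ if $\al'>\al$, and at $p=\be$ if $\be'<\be$. So the length drops by at least two.

(ii) Say that $(b,c)$ \emph{encloses} $(b',c')$ if $b\leqslant b'$ and $c\geqslant c'$. It suffices to show that each cell of the new diagram $\tau$ encloses a cell of $\rho^+$ or properly encloses $(i,j)$. This is clear for $\rho^+$ and for move (a).

After move (b), $\tau$ has the arrow $p\to j$, so its cells in row $p$ and column $j$ properly enclose $(i,j)$. If $p$ was the tail of $p\to p'$ with $p'>j$, the same holds for row $i$ and column $p'$. All remaining cells are cells of $\rho^+$, except those in column $i$ when $p$ carried $0$.

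Let $(b,i)$ be such a cell. In $\rho^+$ we have $b<\tl(p)$ and $c=\hd(b)<i$ with $c\ne p$. If $c<p$, then $(b,i)$ encloses the cell $(b,p)$ of $\rho^+$. If $p<c<i$, then $\tau$ arises from $\rho^+$ by the successive transpositions $(p\,c)$, $(p\,i)$, $(c\,i)$, each of which is an inversion when it is applied. By Lemma~\ref{lem:len}(iii) this gives $\ell(\tau)\leqslant\ell(\rho^+)-3$, which is excluded.

Finally, reverse the order of the sites, interchange $0$ and $2$, and reverse all arrows. This respects cells, length and enclosure, and turns (c) into a move (b). The argument for (b) did not use the choice of the pivot, so it applies.
\end{proof}

\subsection{The rule}

A \emph{path} is a sequence of transitions ending at a terminal diagram, and its weight is the product of their weights. By Lemma~\ref{lem:tr}, the pivots strictly increase along any sequence of transitions. Hence the process terminates, and the weight of a path is a product of distinct positive roots.

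Given a $k$-subset $K\subseteq[n]$ and an integer $\de$, write $2$ at the sites of $K$ and $0$ elsewhere. Then change the first $\de$ letters $0$ and the last $\de$ letters $2$ to $1$. Call the result $w(K,\de)$. We regard it as defined only if $0\leqslant\de\leqslant\min(k,m)$ and all the changed letters $0$ precede all the changed letters $2$. Let $P_\pi^{K,\de}$ be the sum of the weights of the paths from $\rho(\pi)$ to $[w(K,\de)]$, and let it be zero if this word is undefined. Using \eqref{ta}, set
\[
\wh c^{\,\nu}_\pi(a)=P_\pi^{\,I(\nu),\ d(\pi)-d(\nu)}.
\]

\begin{thm}\label{thm:main}
For all $\la,\mu,\nu\in\Pc$ we have
\begin{equation}\label{main}
\wh c^{\,\nu}_{\la\mu}(a)=\sum_{\pi:\ (\la,\mu)\sim\pi}\wh c^{\,\nu}_\pi(a).
\end{equation}
Equivalently, \eqref{intro} holds for every $\nu\in\Pc$.
\end{thm}

Since $k$ and $m$ are arbitrary, this covers all partitions. The proof occupies Sections~\ref{sec:dd} and~\ref{sec:dual}.

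\begin{remark}
The summands are determined by the equations \eqref{main}. Indeed, let $I\setminus J$ be the set of left ends of the arcs of $\pi$. Any other pattern compatible with $(I,J)$ has a smaller sum of left ends, so these equations form a unitriangular system.
\end{remark}

\begin{example}
Take $k=m=2$ and $\la=\mu=(1)$, so that $t=(a_0,a_{-1},a_2,a_1)$. The only compatible pattern has $C=\{1,3\}$ and no arcs. Write $ij$ for an arrow $i\to j$, and $t_{ij}=t_i-t_j$. Starting from $\rho(\pi)=(2020;32)$, the transitions are
\begin{align*}
(2020;32)&\mapsto t_{12}\,(2020;12)+(1120;\varnothing)+(2200;13),\\
(2020;12)&\mapsto t_{34}\,(2020;12,34)+[2011]+(2200;13,24),\\
(1120;\varnothing)&\mapsto t_{34}\,[1120]+[1210],\\
(2200;13)&\mapsto t_{24}\,(2200;13,24)+[2101],\\
(2020;12,34)&\mapsto t_{14}\,[2020]+[1021],\\
(2200;13,24)&\mapsto t_{14}\,[2200]+[1201].
\end{align*}
The partitions $\nu=(2),(1^2),(2\,1),(2^2)$ correspond to the words $1210$, $2101$, $1201$, $2200$. The coefficients are therefore
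\[
1,\qquad 1,\qquad t_{12}+t_{24}=a_0-a_1,\qquad t_{12}t_{14}+t_{24}t_{14}=(a_0-a_1)^2,
\]
in agreement with \cite[Example~5.10]{m}.
\end{example}

\section{Divided differences and the transition formula}\label{sec:dd}

\subsection{Functions associated with diagrams}

Let $g_1,\dots,g_n$ be further variables, and let $\Sym_n$ permute the $t_i$ and $g_i$ simultaneously. Put $\si_s=(s\ s{+}1)$ and $\pa_s=(t_s-t_{s+1})^{-1}(1-\si_s)$, and define $\pa_v$ by a reduced word of $v$. For a set of sites $A$, let $[A]$ be the column with entries
\[
[A]_l=\sum_{i\in A}\frac{t_i^{\,l-1}g_i}{\prod_{j\in A\setminus i}(t_i-t_j)},\qquad l=1,2,\dots,
\]
and put $\det(A_1,\dots,A_r)=\det\big([A_e]_l\big)_{l,e=1}^r$. Writing $A+i$ for a disjoint union, we have
\begin{gather}
[A+i]-[A+j]=(t_i-t_j)\,[A+i+j],\label{dd}\\
\det(\{i\},A_1+i,\dots,A_r+i)=g_i\det(A_1,\dots,A_r).\label{red}
\end{gather}
The first is the recurrence for divided differences. The second follows by row operations from $[A+i]_{l+1}-t_i[A+i]_l=[A]_l$.

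Call $W_1\subset\dots\subset W_p=W$ a \emph{full chain} if each step adds one site. The column $[W\setminus U]$ is obtained from $[W]$ by multiplying each $g_i$ by $\prod_{u\in U}(t_i-t_u)$. Hence unitriangular column operations turn the columns of a full chain into the columns with entries $[W]_{l+p-e}$, $e=1,\dots,p$. So within any determinant a full chain may be replaced by another one with the same $p$ and $W$. By the Cauchy--Binet formula,
\begin{equation}\label{gam}
\Ga_p(W):=\det(W_1,\dots,W_p)=\sum_{U\subseteq W,\ |U|=p}\
\frac{g_U}{\prod_{i\in U,\,j\in W\setminus U}(t_i-t_j)},
\end{equation}
where $g_U=\prod_{i\in U}g_i$.

Let $\rho_0$ be a minimal diagram with tails $b_1<\dots<b_r$ and heads $c_1<\dots<c_r$. Put $\an{p,e}=\{b_1,\dots,b_p,c_1,\dots,c_e\}$. Let $G$ be the product of $g_i^2$ over the free letters $2$ and of $g_i$ over the tails and the letters $1$. Define
\[
F(\rho_0)=G\,\det\big(\an{1,1},\dots,\an{r,r}\big),\qquad
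F(\rho)=\pa_{v_\rho}F(\rho_0)
\]
for $\rho$ in the orbit of $\rho_0$.

\begin{lem}\label{lem:act}
The function $\pa_vF(\rho)$ equals $F(v\rho)$ if $\ell(v\rho)=\ell(\rho)+\ell(v)$, and is zero otherwise.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:len}(ii) and the multiplication rule for the $\pa_v$, we may assume $\rho=\rho_0$. For $p<r$ the operators $\pa_{b_p}$ and $\pa_{c_p}$ affect only the $p$-th column of $F(\rho_0)$, and turn it into $\an{p+1,p}$ and $\an{p,p+1}$ respectively. By \eqref{dd} these differ by a multiple of the next column, so $\pa_{b_p}F(\rho_0)=\pa_{c_p}F(\rho_0)$.

Factor $v=v'u_0u_1u_2$ with lengths adding. Here $v'$ is increasing on each type, $u_1$ permutes the tails, $u_2$ the heads, and $u_0$ the sites within the other three types. If $u_0\ne1$, the length condition fails and $\pa_vF(\rho_0)=0$ by symmetry. Otherwise, regard $u_1,u_2$ as elements of $\Sym_r$. The relation just proved gives $\pa_vF(\rho_0)=\pa_{v'}\pa_{u_1}\pa_{u_2^{-1}}F(\rho_0)$, where the last two operators now both act on the tails. Since $v_{v\rho_0}=v'u_1u_2^{-1}$ in the same sense, the claim follows.
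\end{proof}

\begin{lem}\label{lem:gam}
\textup{(i)} If the types of $\rho$ weakly decrease and its $r$ arrows are pairwise opposed, then $F(\rho)=G\,\Ga_r(\an{r,r})$.

\textup{(ii)} Let $w$ be weakly decreasing, and let $A,B,Z$ be the sets of sites with letters $2,1,0$. Then $F([w])=g_Ag_B\,\Ga_{|A|}(A\cup Z)$.
\end{lem}

\begin{proof}
Suppose that $W$ contains $s-p+1,\dots,s$ but not $s+1$. Applying $\pa_s,\dots,\pa_{s-p+1}$ in turn transforms a full chain of $p$ columns ending in $W$ into one ending in $W+(s+1)$. To see this, choose the chain obtained by deleting $s,s-1,\dots$ from $W$; each operator then affects a single column.

For (i), start from $\rho_0$, and for $p=1,\dots,r-1$ move the tail at $b_{p+1}$ to $b_1$. Each elementary step raises the length. At stage $p$, the first $p$ columns form a full chain ending in $\an{p,p}$. They become a full chain ending in $\an{p+1,p}$, which the next column extends.

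For (ii), start from the diagram of (i) with $r=\min(|A|,|Z|)$. If there are free letters $0$, move them one by one to the left past the heads and use the first observation. If there are free letters $2$, move them one by one to the right past the tails, keeping aside the symmetric factor $g_Ag_B$. When the letter at $s$ is to be moved, the relevant factor is $g_s\Ga_p(W)$, where $|W|=p+r$ and $s+1,\dots,s+r\in W$. By \eqref{red} this is $\det(\{s\},W_1+s,\dots,W_p+s)$, and we may take all $W_e$ to contain $s+1,\dots,s+r$. The operators $\pa_s,\dots,\pa_{s+r-1}$ change the first set to $\{s,\dots,s+r\}$ and give $\Ga_{p+1}(W+s)$.
\end{proof}

\subsection{A Monk-type formula}

Fix an arrow $i\to j$ of $\rho$. Let $\rho^\circ$ be obtained by erasing it, and $\rho^\bullet$ by erasing it and writing $1$ at both its ends. Let $\ve_p$ be the coefficient of $t_p$ in $t_i-t_j$.

\begin{prop}\label{prop:monk}
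We have
\begin{equation}\label{monk}
(t_i-t_j)F(\rho)=F(\rho^\circ)-F(\rho^\bullet)+\sum_{p<p'}(\ve_p-\ve_{p'})\,F\big((p\,p')\rho\big),
\end{equation}
summed over the inversions of $\rho$ other than pairs of heads. On the whole right hand side, only diagrams of length $\ell(\rho)-1$ are retained.
\end{prop}

\begin{proof}
First let $\rho=\rho_0$, with the arrow $b_p\to c_p$. There are no inversions, and both $\rho_0^\circ$ and $\rho_0^\bullet$ have length $\ell(\rho_0)-1$. By \eqref{dd}, it suffices to show that replacing the $p$-th column of $F(\rho_0)$ by $\an{p,p-1}$ or $\an{p-1,p}$ gives $F(\rho_0^\circ)$ or $F(\rho_0^\bullet)$ respectively.

The minimal diagram in the orbit of $\rho_0^\circ$ has free letters at $b_1$ and $c_r$. By \eqref{red} its function is
\[
G\,\det\big(\an{1,0},\an{2,1},\dots,\an{r,r-1}\big).
\]
To reach $F(\rho_0^\circ)$ we apply $\pa_{b_1},\dots,\pa_{b_{p-1}}$ and then $\pa_{c_{r-1}},\dots,\pa_{c_p}$. The operator $\pa_{b_e}$ changes column $e$ to $\an{e+1,e-1}$, which equals $\an{e,e}$ modulo the next column. The operator $\pa_{c_e}$ changes column $e+1$ to $\an{e+1,e+1}$. This gives the required determinant. The minimal diagram for $\rho_0^\bullet$ has letters $1$ at $b_r$ and $c_1$, and function $G\det(\an{0,1},\dots,\an{r-1,r})$. The same calculation applies with $b$ and $c$ interchanged.

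In general, put $v=v_\rho$ and $\chi=t_i-t_j$. The Leibniz rule gives the standard operator identity
\[
\chi\,\pa_v=\pa_v\circ(v^{-1}\chi)+\sum_{\substack{p<p'\\ \ell((p\,p')v)=\ell(v)-1}}(\ve_p-\ve_{p'})\,\pa_{(p\,p')v}.
\]
Apply it to $F(\rho_0)$ and use the first case and Lemma~\ref{lem:act}. Every transposition retained in \eqref{monk} does occur here, since Lemma~\ref{lem:len}(ii) gives $\ell(v)>\ell((p\,p')v)\geqslant\ell(v)-1$ for it.
\end{proof}

\begin{cor}\label{cor:tr}
If $\rho$ is admissible, then $F(\rho)=\sum_w P_\rho(w)\,F([w])$, where $P_\rho(w)$ is the sum of the weights of the paths from $\rho$ to $[w]$.
\end{cor}

\begin{proof}
Let $(i,j)$ be the pivot, and apply \eqref{monk} to the arrow $i\to j$ of $\rho^+$. As $i<j$, all nonzero coefficients are $\pm1$. The terms with coefficient $-1$ come from $(\rho^+)^\bullet$ and the inversions $(p,i)$ and $(j,p)$. These are the moves (a), (b), (c). The terms with coefficient $1$ come from $(\rho^+)^\circ$ and the inversions $(i,p)$ and $(p,j)$. These are the diagrams $\rho^+_{\al\be}$, each taken once, and only $\rho$ is retained by Lemma~\ref{lem:tr}(i). Hence
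\[
F(\rho)=(t_i-t_j)F(\rho^+)+\sum_\tau F(\tau),
\]
summed over the transitions of weight $1$. Now iterate.
\end{proof}

\subsection{Products of two determinants}

For $I=\{i_1<\dots<i_k\}$ put
\[
X_I=\det\big(\{1,\dots,i_1\},\dots,\{1,\dots,i_k\}\big),\qquad \dim I=\sum_e(i_e-e).
\]
Then $\pa_sX_I=X_{\si_sI}$ if $s\in I$ and $s+1\notin I$, and $\pa_sX_I=0$ otherwise. We abbreviate $F(\rho(\pi))$ to $F(\pi)$.

\begin{prop}\label{prop:tl}
For any $k$-subsets $I,J$ we have $X_IX_J=\sum_{\pi:\,(I,J)\sim\pi}F(\pi)$.
\end{prop}

\begin{proof}
Let $E(I,J)$ be the difference of the two sides. We use induction on $N=\dim I+\dim J$, which is the length of each $\rho(\pi)$ in the sum by Lemma~\ref{lem:init}. Let $\gamma_p\in\{0,1,2\}$ be the number of the sets $I,J$ containing $p$.

If $(\gamma_s,\gamma_{s+1})$ is $(1,0)$ or $(2,1)$, then $\si_s\rho(\pi)=\rho(\si_s\pi)$ has length $N+1$, and so
\begin{equation}\label{e1}
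\pa_sE(I,J)=E(\si_sI,\si_sJ).
\end{equation}
Next suppose that each of $I,J$ contains exactly one of $s,s+1$, and fix their other elements. Denote the four values of $E$ by $E_{--},E_{-+},E_{+-},E_{++}$, where $-$ indicates $s$ and $+$ indicates $s+1$. We claim that
\begin{equation}\label{e2}
\pa_sE_{-+}=E_{++}.
\end{equation}
This is clear for the products $X_IX_J$. The diagrams of the patterns for $(-+)$ having the arc $\{s,s+1\}$ are taken by $\si_s$ bijectively to the diagrams of the patterns for $(++)$. In any other pattern $\si_s$ creates a crossing, so its function is annihilated by Lemmas~\ref{lem:init} and~\ref{lem:act}. This proves \eqref{e2}.

By \eqref{e1}, \eqref{e2} and induction, we may assume that $\gamma$ is weakly decreasing. Suppose first that $I=[k]$. There is just one compatible pattern, with nested arcs. If $B$ is the set of their ends, then both $X_IX_J$ and $F(\pi)$ equal $g_I\,g_{I\cap J}\,\Ga_{|B|/2}(B)$, by \eqref{red} and Lemma~\ref{lem:gam}(i).

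All other pairs with the same $\gamma$ are reached from this one by steps $(-+)\to(+-)$ with $s,s+1\in B$. It is therefore enough to prove, for such $s$, that
\begin{equation}\label{e3}
\pa_sE_{--}=E_{-+}+E_{+-}+(t_{s+1}-t_s)E_{++}.
\end{equation}
Indeed, $E_{--}=0$ by induction, so that $E_{-+}=0$ implies $E_{+-}=0$ by \eqref{e2}. For the products, \eqref{e3} is the Leibniz rule.

For the sums, let $\pi$ be a pattern for $(++)$, and let $\pi_-$ be the pattern for $(--)$ with the same arcs. The diagram $\rho=\rho(\pi)$ has length $N+1$. Its only leftward arrow is $s+1\to s$, its free letters $2$ precede $B$, and its free letters $0$ follow $B$. Apply \eqref{monk} to this arrow.

We have $F(\rho^\circ)=\pa_sF(\pi_-)$. The diagram $\rho^\bullet$ is not retained: by Lemma~\ref{lem:len}(i), its length is $N-1$ minus twice the number of arcs passing over $s$. The inversion $(s,s+1)$ has coefficient $-2$ and gives the pattern $\pi_0$ with the additional arc $\{s,s+1\}$.

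The other inversions with nonzero coefficient correspond to the arcs $b<c$ of $\pi$. They are $(c,s+1)$ if $c<s$, $(b,s+1)$ if $b<s<c$, and $(s,b)$ if $s<b$. Each has coefficient $-1$ and replaces the arc by the two mutually noncrossing arcs joining $b,c$ to $s,s+1$, directed to the right. By Lemma~\ref{lem:init} the result is retained exactly when it has no crossings. Thus
\[
\pa_sF(\pi_-)=2F(\pi_0)+\sum_{\pi'}F(\pi')+(t_{s+1}-t_s)F(\pi),
\]
where $\pi'$ runs over the patterns without the arc $\{s,s+1\}$ which give the arcs of $\pi$ when the partners of $s$ and $s+1$ are joined.

Now sum over $\pi$. The patterns $\pi_0$ are those compatible with both $(-+)$ and $(+-)$, and the patterns $\pi'$ are those compatible with exactly one of them. This proves \eqref{e3}.
\end{proof}

\section{Dual Littlewood--Richardson polynomials}\label{sec:dual}

\subsection{A specialization}

Let $t_1,\dots,t_n$ be distinct elements of a field of characteristic zero, and put $T(z)=\prod_i(z-t_i)$. Let $q\ne0$ be such that $T(z)+(-1)^kq$ has $n$ distinct roots in this field. Divide the roots into $\xi=(\xi_1,\dots,\xi_k)$ and $\eta=(\eta_1,\dots,\eta_m)$, so that
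\begin{equation}\label{fg}
f(z)g(z)=T(z)+(-1)^kq,\qquad f=\prod_l(z-\xi_l),\quad g=\prod_l(z-\eta_l).
\end{equation}
We specialize $g_i=g(t_i)$, and put $\phi_i(z)=\prod_{s>i}(z-t_s)$.

\begin{lem}\label{lem:spec}
Under this specialization,
\begin{equation}\label{xi}
X_I=\frac{\det[\phi_{i_e}(\xi_l)]_{l,e=1}^k}{\prod_{l<l'}(\xi_l-\xi_{l'})}.
\end{equation}
Moreover, $F([w])=q^\de X_K$ if $w=w(K,\de)$, and $F([w])=0$ if $w$ is not of this form.
\end{lem}

\begin{proof}
The entry $[\{1,\dots,i\}]_p$ is the coefficient of $z^{-1}$ in the expansion of $z^{p-1}\phi_i\,g/T$ at infinity. We have $g/T=1/f+(-1)^kq/(fT)$, and for $p\leqslant k$ the second summand contributes $O(z^{-2})$. So the entry equals $\sum_l\xi_l^{p-1}\phi_i(\xi_l)/f'(\xi_l)$, and \eqref{xi} follows by multiplying determinants.

For finite families $U,V$ put
\[
\sum_lh_l(U-V)z^l=\prod_{v\in V}(1-vz)\Big/\prod_{u\in U}(1-uz),
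\]
and define $s_\la(U-V)$ by the Jacobi--Trudi formula. As is well known, $s_\la(U-V)=(-1)^{|\la|}s_{\la'}(V-U)$. We identify a set of sites with the corresponding family of the $t_i$. Since $[W]_l=h_{l+m-|W|}(W-\eta)$, the discussion before \eqref{gam} gives
\begin{equation}\label{rect}
\Ga_p(W)=s_{((p+m-|W|)^p)}(W-\eta)\qquad\text{for } p+m\geqslant|W|.
\end{equation}
Let $\Ga^f_p$ be defined with $f$ in place of $g$. It satisfies \eqref{rect} with $k,\xi$ in place of $m,\eta$.

Let $w$ be weakly decreasing, with $A,B,Z$ as in Lemma~\ref{lem:gam}(ii). Then $|B|=2\de$ and $|A|=k-\de$ for some $\de$. Put $W=A\cup Z$. By \eqref{fg}, $h_l(W-\eta)=h_l(\xi-B)$ for $l<n$. Hence
\[
\Ga_{k-\de}(W)=s_{(\de^{k-\de})}(\xi-B)=(-1)^{\de(k-\de)}\,\Ga^f_\de(B).
\]
We have $f(t_i)g_i=(-1)^kq$, so replacing $U$ by its complement in \eqref{gam} gives $g_B\Ga^f_\de(B)=(-1)^{k\de+\de^2}q^\de\,\Ga_\de(B)$. The signs cancel, and
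\begin{equation}\label{sorted}
F([w])=q^\de g_A\Ga_\de(B)=q^\de X_{K_0},
\end{equation}
where $K_0$ consists of $A$ and the last $\de$ sites of $B$.

An arbitrary terminal diagram $[w]$ is obtained from one with a decreasing word by a permutation $v$ of length $\inv(w)$. Condition \eqref{fg} is symmetric in the $t_i$, so \eqref{sorted} holds after any permutation of them, and we may apply $\pa_v$ to it. We get $F([w])=q^\de X_K$ with $K=vK_0$ if $\dim K=\de^2+\inv(w)$, and zero otherwise. Here $K$ consists of the letters $2$ and the last $\de$ letters $1$ of $w$. The condition says that no $0$ precedes any of the first $\de$ letters $1$, and no $2$ follows any of the last $\de$. This means $w=w(K,\de)$.
\end{proof}

Combining Proposition~\ref{prop:tl}, Corollary~\ref{cor:tr} and Lemma~\ref{lem:spec}, we obtain
\begin{equation}\label{quant}
X_IX_J=\sum_{K,\de}\ \sum_{\pi:\,(I,J)\sim\pi}P_\pi^{K,\de}\,q^\de X_K
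\end{equation}
for every choice of $\xi$ among the roots. The $X_K$ are linearly independent as functions of this choice. Indeed, the $\phi_i$ have degrees $n-1,\dots,0$, so their values at the $n$ roots form an invertible matrix. By \eqref{xi}, the values of the $X_K$ form its $k$-th exterior power, up to rescaling.

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to prove \eqref{main} when the variables \eqref{ta} are distinct complex numbers. The other $a_c$ do not occur in it, so we may take $a_{c+n}=a_c$ for all $c$. Work over $\mathbb C((u))$ with $q=(-1)^{k-1}u^{-n}$. The roots of $T(z)=u^{-n}$ have the form $\zeta u^{-1}+O(1)$, one for each $\zeta$ with $\zeta^n=1$. Thus $y=(\xi_1^{-1},\dots,\xi_k^{-1})$ may be substituted into \eqref{prod}. Write $\wh s_\nu$ for the value of $\wh s_\nu(y\vt a)$.

We have $\phi_i=T\psi_{1-i}$ for $i\leqslant m$ and $\phi_i=\psi_{n+1-i}$ for $i>m$. Let $\la\in\Pc$ and $d=d(\la)$. The columns of \eqref{xi} for $I(\la)$ are then the columns $d,\dots,1,k,\dots,d+1$ of \eqref{alt}, with the first $d$ multiplied by $T(\xi_l)=(-1)^{k-1}q$. As $d(k-d)+d(k-1)$ is even, we get
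\[
X_{I(\la)}=q^{d(\la)}\,\wh s_\la.
\]
So \eqref{quant} becomes
\begin{equation}\label{one}
\wh s_\la\wh s_\mu=\sum_{\nu\in\Pc}\Big(\sum_{\pi:\,(\la,\mu)\sim\pi}\ \sum_\de
P_\pi^{I(\nu),\de}\,q^{\de+d(\nu)-d(\pi)}\Big)\wh s_\nu.
\end{equation}

On the other hand, periodicity gives $\psi_{c-n}=\psi_c/T$. Suppose that $\nu\notin\Pc$ has at most $k$ rows. Reducing the indices in \eqref{alt} to the range $1-m,\dots,k$ shows that $\wh s_\nu$ is zero or $\pm q^{-l}\wh s_{\bar\nu}$, where $\bar\nu\in\Pc$, $l\geqslant1$ and $|\nu|=|\bar\nu|+ln$. This reduction does not depend on $\xi$. Therefore \eqref{prod} gives
\begin{equation}\label{two}
\wh s_\la\wh s_\mu=\sum_{\nu\in\Pc}\big(\wh c^{\,\nu}_{\la\mu}(a)+R_\nu\big)\wh s_\nu,
\end{equation}
with $R_\nu\in q^{-1}\mathbb C[[q^{-1}]]$ independent of $\xi$. By linear independence, the coefficients in \eqref{one} and \eqref{two} agree. Their constant terms in $q$ give \eqref{main}. \qed

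\medskip

By Mihalcea's theorem~\cite{mi}, the equivariant quantum cohomology ring of the Grassmannian of $k$-planes in $\mathbb C^n$ is the ring of symmetric polynomials in $\xi$ over $\mathbb Z[t,q]$, modulo the relations stating that $f$ divides $T+(-1)^kq$. The Schubert classes $S_I$ are represented by the factorial Schur polynomials \eqref{xi}. So \eqref{quant} and linear independence also give the following.

\begin{cor}\label{cor:q}
The coefficient of $q^\de S_K$ in the equivariant quantum product $S_I*S_J$ is $\sum_{\pi:\,(I,J)\sim\pi}P_\pi^{K,\de}$. \qed
\end{cor}

The multiplication of double Schur polynomials is the case $\de=0$, whereas the comultiplication involves arbitrary degrees $\de=d(\la)+d(\mu)-d(\nu)$.

\section{Linear inequalities}

Put $S(\la)=\{\la_i-i+1\mid i\geqslant1\}$. From now on, $k$ and $m$ are large enough for the partitions considered. Passing from $S(\la)$ to $I(\la)$ rotates the relevant positions cyclically, which preserves noncrossing. So the patterns compatible with $(\la,\mu)$ correspond to the noncrossing matchings of $S(\la)\setminus S(\mu)$ with $S(\mu)\setminus S(\la)$.

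\begin{cor}
The difference $\wh c^{\,\nu}_{\la\vee\mu,\,\la\wedge\mu}(a)-\wh c^{\,\nu}_{\la\mu}(a)$ is the sum of $\wh c^{\,\nu}_\pi(a)$ over the patterns compatible with $(\la\vee\mu,\la\wedge\mu)$ but not with $(\la,\mu)$. In particular, it is a sum of products of distinct positive roots.
\end{cor}

\begin{proof}
We recall why compatibility with $(\la,\mu)$ implies compatibility with the join and meet; cf.~\cite{lpp}. Read the elements of $S(\la)\setminus S(\mu)$ as up steps and those of $S(\mu)\setminus S(\la)$ as down steps of a lattice path. Passing to the join and meet reflects the parts of this path on one side of the axis. The ends of a compatible arc are opposite steps between the same two levels, so they remain opposite. Now apply Theorem~\ref{thm:main}.
\end{proof}

We finish by describing all inequalities of this kind. Fix $r\geqslant1$. Suppose that the symmetric difference of $S(\la)$ and $S(\mu)$ is $\{p_1<\dots<p_{2r}\}$. For an $r$-subset $A\subseteq[2r]$, define the partition $\la^A$ by
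\[
S(\la^A)=\big(S(\la)\cap S(\mu)\big)\cup\{p_i\mid i\in A\},
\]
and put $\mu^A=\la^{\bar A}$, where $\bar A$ is the complement of $A$. Given real numbers $\kappa_A$ and a noncrossing perfect matching $M$ of $[2r]$, let $\kappa(M)$ be the sum of the $\kappa_A$ over the sets $A$ containing one end of each arc.

\begin{thm}\label{thm:ineq}
The following conditions on the numbers $\kappa_A$ are equivalent.
\begin{enumerate}
\item[(i)] The polynomial $\sum_A\kappa_A\,\wh c^{\,\nu}_{\la^A\mu^A}(a)$ is positive for all $\la,\mu$ as above and all $\nu$.
\item[(ii)] All these polynomials are nonnegative at $a=0$.
\item[(iii)] $\kappa(M)\geqslant0$ for all $M$.
\end{enumerate}
The polynomial in \textup{(i)} equals $\sum_M\kappa(M)\,\wh c^{\,\nu}_{\pi(M)}(a)$, where $\pi(M)$ is the pattern corresponding to $M$.
\end{thm}

\begin{proof}
The last statement follows from Theorem~\ref{thm:main} and shows that (iii) implies (i). Clearly (i) implies (ii).

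Assume (ii). For integers $0\leqslant z_1<\dots<z_{2r}$, take the partitions $\la^A$ with at most $r$ rows for which $\{\la^A_i+r-i\}_{i\leqslant r}=\{z_i\}_{i\in A}$. Then $\sum_A\kappa_As_{\la^A}s_{\mu^A}$ is Schur positive. Evaluating it at $(1^r)$ by the Weyl dimension formula gives
\begin{equation}\label{weyl}
\sum_A\kappa_A\prod_{\substack{i<j\\ i,j\in A}}(z_j-z_i)\prod_{\substack{i<j\\ i,j\in\bar A}}(z_j-z_i)\geqslant0.
\end{equation}
By homogeneity, translation invariance and continuity, this holds for all real $z_1\leqslant\dots\leqslant z_{2r}$.

Given $M$, choose an arc $\{s,s+1\}$ of it and set $z_s=z_{s+1}$, keeping the other inequalities strict. Only the sets $A$ containing exactly one of $s,s+1$ survive, and their terms have the common positive factor $\prod_{j\ne s,s+1}|z_j-z_s|$. Dividing by it gives \eqref{weyl} on the remaining $2r-2$ points, with coefficients $\kappa_{A+s}+\kappa_{A+(s+1)}$. Removing all the arcs in this way leaves $\kappa(M)\geqslant0$.
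\end{proof}

\begin{example}\label{ex:ok}
By \cite{lpp}, the difference $s_{\lceil(\la+\mu)/2\rceil}s_{\lfloor(\la+\mu)/2\rfloor}-s_\la s_\mu$ is Schur positive. This operation need not preserve the multiset union of $S(\la)$ and $S(\mu)$, and the inequality does not extend to the dual Schur functions. For $\la=(1)$ and $\mu=(2^2)$, Theorem~\ref{thm:main} with $k=2$ and $m=3$ gives
\[
\wh c^{\,(3^2)}_{(2\,1)(1^2)}(a)=0,\qquad \wh c^{\,(3^2)}_{(1)(2^2)}(a)=a_{-1}-a_1.
\]
\end{example}

\begin{remark}
Iterating \eqref{intro} gives a positive rule for comultiplication into any number of factors. For three or more factors, the natural analogue of the link patterns is the dual canonical basis. We do not obtain a rule refined by that basis.
\end{remark}

\end{document}
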